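\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bm}{\bar\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Almost sure convergence of cascade metrics on hierarchical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiplicative cascade with factors of law $m$ defines random metrics on the levels of a hierarchical graph. For graphs without pivotal edges, Khristoforov, Kleptsyn and Triestino found a stationary random metric when $m$ is non-atomic and fully supported. They proved uniqueness and convergence in law when $m$ has a suitable positive density. We remove every assumption on $m$ and strengthen the conclusion: after an exponential rescaling, the metrics converge almost surely and exponentially fast to the stationary metric, which is unique up to scale.

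We also settle their conjecture that convergence is exponential whenever the two marked vertices are not adjacent. If $m$ has a finite moment of some positive order, the conjecture holds for graphs with one bridge. With several bridges it can fail, and we give a necessary and sufficient condition for almost sure exponential convergence. Finally, we prove exponential convergence for graphs with one shortcut, where it was expected to fail.
\end{abstract}

\tableofcontents

\section{Presentation}

\subsection{Introduction}

First passage percolation on a hierarchical graph, with lengths given by a multiplicative cascade, is a toy model for the Liouville quantum gravity metric. On an interval the distance is a Mandelbrot martingale \cite{KP,DL}. Once several paths compete there is no such martingale, and even the normalizing constant is unknown.

Following a question of Benjamini, Khristoforov, Kleptsyn and Triestino \cite{KKT} studied the figure eight and, more generally, graphs without pivotal edges. Their main theorem gives a stationary random metric when the law $m$ of the factors is non-atomic and fully supported. If the logarithm of a factor has a positive continuous density vanishing at infinity, they also obtain uniqueness and convergence in law, with no rate. For log-normal $m$, and densities with the same tails, they show that the limit space is connected. For the same laws, Kleptsyn and Triestino \cite{KT} later proved that the stationary metric is a function of the cascade. For general graphs with pivotal edges, \cite{KKT} proves existence and leaves uniqueness and convergence open.

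We show that, without pivotal edges, all these statements hold for every $m$, and that the convergence is almost sure and exponential. The same proof applies to graphs with pivotal edges under one additional condition.

\subsection{Random metrics defined by cascades}

Let $\R_+=(0,\infty)$. Let $(\G,I,O)$ be a finite connected graph with two distinct marked vertices; multiple edges are allowed. Unless other endpoints are specified, a \emph{path} is a self-avoiding path from $I$ to $O$. We assume that the edge set $\mathcal E$ has $N\ge2$ elements, each lying on a path.

Start with a single edge $\G_0$, and obtain $\G_{n+1}$ by substituting a copy of $\G$ for each edge of $\G_n$. An orientation of the edges is fixed for this purpose only. The vertex sets $V_n$ increase to a set $V_\infty$, and the edges of $\G_n$ are indexed by the words $t\in\mathcal E^n$.

Attach to the finite words independent factors $\xi_t$ of law $m$ on $\R_+$. The length $\ell_t$ of the edge $t$ is the product of the $\xi_s$ over the proper prefixes $s$ of $t$, including the empty word. We write $d_n$ for the resulting metric on $V_n$, and $D_n=d_n(I,O)$. More generally, given an \emph{initial law} $\mu$ on $\R_+$, the metric $d_n^\mu$ is defined by the lengths $\ell_tZ_t$, where the $Z_t$ are i.i.d.\ of law $\mu$ and independent of the cascade.

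An edge of $\G$ is a \emph{shortcut} if it joins $I$ to $O$, and a \emph{bridge} if it lies on every path. As in \cite{KKT}, such edges are called \emph{pivotal}, and $\G$ is \emph{non-pivotal} if it has none. Since $N\ge2$, a graph cannot have both a bridge and a shortcut. We denote by $b$ the number of pivotal edges.

\subsection{The renormalization operator}

For $x\in[0,\infty]^{\mathcal E}$ put
\[
\rho(x)=\min_{\gamma\text{ path}}\ \sum_{e\in\gamma}x_e .
\]
For the figure eight, $\rho(x)=\min(x_1,x_2)+\min(x_3,x_4)$. Let $\Phi_\lambda[\mu]$ be the law of $\lambda\xi\rho((X_e)_e)$, where $\xi\sim m$ and the $X_e\sim\mu$ are independent. Thus $\lambda^nd_n^\mu(I,O)$ has law $\Phi_\lambda^n[\mu]$. The operator $\Phi_\lambda$ preserves the stochastic order $\preccurlyeq$.

A random metric on $V_\infty$ is \emph{$\lambda$-stationary} if its law is unchanged when one glues $N$ independent copies along $\G$ and multiplies by an independent factor $\lambda\xi$.

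\subsection{The main result}

\begin{thm}\label{t:main}
Let $\G$ be non-pivotal and let $m$ be any probability measure on $\R_+$. There are $\lambda,a>0$ and a random metric $d$ on $V_\infty$, which is a measurable function of the cascade, with the following properties.
\begin{enumerate}
\item For every initial law $\mu$ there is a constant $c(\mu)>0$, with $c(\mathrm{Dirac}_1)=1$, such that almost surely, for all $x,y\in V_\infty$,
\[
\lambda^nd_n^\mu(x,y)=c(\mu)\,d(x,y)+O(e^{-an}).
\]
\item The metric $d$ is $\lambda$-stationary, and every $\lambda$-stationary random metric has the law of a constant multiple of $d$.
\item Almost surely, any two points of $V_\infty$ are joined by a geodesic in the completion of $(V_\infty,d)$. In particular this completion is connected.
\end{enumerate}
\end{thm}

The implied constant in (1) is random and depends on $x,y,\mu$. The laws $m$ and $\mu$ may be atomic or singular, and their tails are arbitrary. By (1), no other value of $\lambda$ admits a stationary metric, so $\lambda$ is the constant $\lambda_{cr}$ of \cite{KKT} whenever the latter is defined.

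\subsection{Graphs with pivotal edges}

Call an exponent $\beta$ \emph{admissible} if $\beta>0$ and $\G$ has bridges, or if $\beta<0$ and $\G$ has shortcuts. Consider the following condition.
\begin{itemize}
\item[(P)] For some $\lambda_1>0$ and some admissible $\beta$, one has $b\,\E(\lambda_1\xi)^\beta<1$, and the sequence $(\lambda_1^nD_n)^\beta$ is not bounded in probability.
\end{itemize}
For bridges, (P) expresses that $D_n$ has a larger exponential growth rate than the longest bridge of $\G_n$.

\begin{thm}\label{t:piv}
If $\G$ has pivotal edges and {\rm(P)} holds, then the conclusions of Theorem~\ref{t:main} hold, with {\rm(1)} restricted to initial laws satisfying $\int x^\beta d\mu<\infty$. No moment restriction is needed in {\rm(2)}.
\end{thm}

\begin{thm}\label{t:crit}
Let $\G$ have pivotal edges, and suppose that $\E\xi^{\beta_0}<\infty$ for some admissible $\beta_0$.
\begin{enumerate}
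\item Condition {\rm(P)} holds if $\G$ has exactly one bridge. It also holds if $\G$ has exactly one shortcut and $m$ is not a Dirac mass.
\item If $\G$ has bridges, then {\rm(P)} holds if and only if, for some $\lambda$, the sequence $\lambda^nD_n$ converges almost surely and exponentially fast to a limit in $\R_+$.
\item Let $\rho(x)=x_1+x_2+x_3+\min(x_4,x_5)$ and $\log\xi\sim\mathcal N(0,\sigma^2)$. If $\sigma\le0.4$, then {\rm(P)} holds. If $\sigma\ge3$, then for every $\lambda$ the sequence $\lambda^nD_n$ tends in probability to $0$ or to $\infty$.
\end{enumerate}
\end{thm}

It is conjectured in \cite[\S8.3.4 and Table~1]{KKT} that, under a moment condition, convergence is exponential for all graphs without shortcuts, and that convergence fails for graphs with shortcuts. The first conjecture is therefore true with at most one bridge, but false in general, even if intervals are excluded. The second is false for graphs with one shortcut.

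\section{Strategy of the proof}

\subsection{Reduction to the distance between the marked vertices}

Except in \S\ref{ss:crit}, we assume that either (P) holds or $\G$ is non-pivotal. In the latter case $b=0$, and we set $\beta=0$.

\begin{thm}\label{t:exist}
There are $\lambda>0$ and a law $\bm$ on $\R_+$ such that
\[
\Phi_\lambda[\bm]=\bm,\qquad \int x^\beta d\bm<\infty,\qquad \kappa:=b\,\E(\lambda\xi)^\beta<1.
\]
\end{thm}

We shall run several initial conditions through the same cascade. Given a random vector $(X,Y,\dots)$ with coordinates in $\R_+$, label the edges of $\G_n$ by i.i.d.\ copies $(X_t,Y_t,\dots)$, independent of the lengths $\ell_t$. Let $X^{(n)}$ be the distance from $I$ to $O$ for the lengths $\lambda^n\ell_tX_t$, and define $Y^{(n)},\dots$ likewise. On joint laws, this is the $n$-th iterate of the operation with $n=1$.

\begin{thm}\label{t:conv}
There is $a>0$ with the following property. If $X\sim\bm$ and $\E Y^\beta<\infty$, then for some constants $c,C>0$ and all $n$,
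\[
\E\min\Bigl(1,\Bigl|\log\frac{Y^{(n)}}{cX^{(n)}}\Bigr|\Bigr)\le Ce^{-an}.
\]
\end{thm}

\subsection{Sparse perturbations}

In \cite{KKT}, strict inequalities come from convolution with $m$. Here they come from the graph. A relative change of one non-pivotal label produces a strictly smaller relative change of $\rho$. Measured by a high enough moment, this gain outweighs the $N$ possible positions of the edge. Hence rare perturbations are contracted, however large they are. It follows that $Y^{(n)}/X^{(n)}$ is eventually confined to a bounded interval, up to a small error.

To shrink the interval, we show that a shortest path spends a positive part of its length on any prescribed class of low labels. We apply this to the minimum of the two initial conditions.

\subsection{Related work}

For constant factors, laws of large numbers for such recursions go back to Shneiberg \cite{Sh}; see also \cite{J}. Several of our steps adapt ideas from other settings. The exclusion of two separating fronts in Section~\ref{s:exist} follows the counter-propagation scheme for bistable waves \cite{FZ}. Trading a small error for a small shift is the idea of Fife and McLeod \cite{FM}, and a version of it appears in \cite[\S6]{KKT}. Condition (P) is an analogue of the condition for a front to be pushed \cite{St}. Improving bi-Lipschitz constants is the strategy of Gwynne and Miller for the Liouville metric \cite{GM}. Lemma~\ref{l:low} is in the spirit of van den Berg and Kesten \cite{BK}.

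\section{Open questions and overview}

We do not treat the Sierpi\'nski gasket, for which \cite{KKT} also conjectures uniqueness and convergence. When (P) fails, a stationary law may still exist \cite[Theorems~8 and~9]{KKT}, and we do not know in general whether $D_n$ divided by its median converges in law. For shortcuts we prove only that (P) is sufficient.

Section~\ref{s:exist} proves Theorem~\ref{t:exist}. Sections~\ref{s:stab} and~\ref{s:geo} contain the two main estimates. Section~\ref{s:conv} deduces Theorems~\ref{t:conv} and~\ref{t:main}, and Section~\ref{s:piv} completes the pivotal case.

\section{Existence of a stationary law}\label{s:exist}

\subsection{Preliminaries}

Let $\theta(v)$ be the probability that $\G$ has an open path when its edges are open independently with probability $v$. On $(0,1)$ we have $\theta(v)<v$ if there is a bridge, and $\theta(v)>v$ if there is a shortcut. If $\G$ is non-pivotal, then $\theta$ has exactly one fixed point $p_c$ in $(0,1)$, and $\zeta:=\theta'(p_c)>1$. This is the Moore--Shannon theorem \cite{MS}; see also \cite{ABMT}.

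Write $x_{(2)}$ for the second largest coordinate of $x$. If the largest label is not on a bridge, some path avoids it. Thus, with $\max\emptyset=0$,
\begin{equation}\label{e:second}
\rho(x)\le\max_{e\text{ bridge}}x_e+Nx_{(2)}.
\end{equation}

\begin{lem}\label{l:crude}
If $\G$ has no shortcut, there is $c>0$ such that $\P(D_n\ge c^n)\ge\frac12$ for all $n$. If $\G$ has no bridge, there is $C$ such that $\P(D_n\le C^n)\ge\frac12$ for all $n$.
\end{lem}

\begin{proof}
Let $u=1/(2N^2)$ and choose $c$ with $\P(\xi<c)\le u/2$. Without shortcuts, $\rho$ is at least the second smallest label. So $\P(D_n<c^n)\le u$ implies $\P(D_{n+1}<c^{n+1})\le u/2+N^2u^2=u$. The second claim follows in the same way from \eqref{e:second}, with $\P(N\xi>C)\le u/2$.
\end{proof}

\subsection{Two fronts cannot have the same speed}

\begin{lem}\label{l:fronts}
Let $\G$ be non-pivotal and $\lambda>0$. There are no laws $\mu,\nu$ on $[0,\infty]$, both charging $\R_+$, such that
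\[
\mu=\Phi_\lambda[\mu],\quad \mu(\{0\})=p_c,\qquad
\nu\succcurlyeq\Phi_\lambda[\nu],\quad \nu([0,\infty))=p_c .
\]
\end{lem}

\begin{proof}
In a percolation on $\G_k$, call an edge \emph{decisive} if switching its state changes whether an open path exists. This depends only on the other edges. By Russo's formula, the mean number of decisive edges at $p_c$ is $(\theta^{\circ k})'(p_c)=\zeta^k$. Let $\Pi_k$ have the common law of the variables $\lambda^k\ell_t$, $|t|=k$. We prove that
\begin{equation}\label{e:two}
\P(\Pi_k\ge1)\le\zeta^{-k},\qquad \P(\Pi_k<1)\le\zeta^{-k},
\end{equation}
which is impossible for large $k$.

Give the edges i.i.d.\ labels $X_t\sim\nu$, and declare the finite ones open. Let $X^*$ be the distance for the lengths $\lambda^k\ell_tX_t$, and let $T(x)=\nu((x,\infty))$. The law of $X^*$ is dominated by $\nu$ and has the same mass at $\infty$, so $\P(x<X^*<\infty)\le T(x)$. This event occurs if some decisive edge $t$ has $x<X_t<\infty$ and $\lambda^k\ell_t\ge1$. By independence and Bonferroni's inequality,
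\[
T(x)\ge\zeta^k\,\P(\Pi_k\ge1)\,T(x)-N^{2k}T(x)^2 .
\]
If $T$ never vanishes, divide by $T(x)$ and let $x\to\infty$. Otherwise, let $x^*\in\R_+$ be the essential supremum of the finite part of $\nu$. With positive probability, the labels along one path of $\G$ are arbitrarily close to $x^*$ and all others are infinite. That path has at least two edges, so $2\lambda\xi x^*\le x^*$ almost surely, and $\P(\Pi_k\ge1)=0$. This proves the first bound.

Now use labels of law $\mu$, declare the zero labels open, and let $G(x)=\mu((0,x])$. If a decisive edge has $0<X_t\le x$ and $\lambda^k\ell_t<1$, then $0<X^*\le x$. Hence
\[
G(x)\ge\zeta^k\,\P(\Pi_k<1)\,G(x)-N^{2k}G(x)^2 .
\]
If $G>0$ on $\R_+$, divide and let $x\to0$. Otherwise, let $x_*>0$ be the essential infimum of the positive part of $\mu$. A decisive edge of $\G$ with label arbitrarily close to $x_*$ shows that $x_*\le\lambda\xi x_*$ almost surely. Then $\P(\Pi_k<1)=0$. This proves \eqref{e:two}.
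\end{proof}

\subsection{Proof of Theorem~\ref{t:exist}}

If $\G$ has shortcuts, we work with inverse lengths during this proof. That is, we replace $\rho(x),\xi,D_n,\lambda_1,\beta$ by $1/\rho(1/x),1/\xi,1/D_n,1/\lambda_1,-\beta$. In all cases $\rho$ is then continuous, non-decreasing and homogeneous on $[0,\infty]^{\mathcal E}$, and
\begin{equation}\label{e:second2}
\rho(x)\le\max_{e\text{ pivotal}}x_e+Nx_{(2)} .
\end{equation}
For shortcuts this holds because every other path has at least two edges. In the non-pivotal case, use Lemma~\ref{l:crude} to choose $\lambda_1$ so that $\lambda_1^nD_n$ is not bounded in probability.

\paragraph{Stage 1: a fixed point with a cut-off.}
Let $\phi(x)=x/(1+x)$ and $0<\eps<N^{-2}$. Let $\mathcal K$ be the set of laws on $[0,\infty]$ with $\int\phi\,d\mu\le\eps$. In the pivotal case we also require $\int x^\beta d\mu\le M$. This set is nonempty, convex and weakly compact.

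Fix $\delta\in(0,1]$. For $\mu\in\mathcal K$ put $U=\max(\delta,\xi\rho((X_e)_e))$, with $X_e\sim\mu$. Then $\P(U=\infty)\le N^2\eps^2<\eps$. Let $\lambda(\mu)$ be the largest $\lambda\in(0,\lambda_1]$ with $\E\phi(\lambda U)\le\eps$. This expectation is jointly continuous in $(\lambda,\mu)$ and strictly increasing in $\lambda$. So the map sending $\mu$ to the law of $\lambda(\mu)U$ is continuous.

To see that this map preserves $\mathcal K$, only the moment bound needs checking. Choose $\eta>0$ with $\kappa_1=(1+\eta)b\E(\lambda_1\xi)^\beta<1$. By \eqref{e:second2},
\[
\rho(x)^\beta\le(1+\eta)\sum_{e\text{ pivotal}}x_e^\beta+C_\eta x_{(2)}^\beta,
\qquad
\E X_{(2)}^\beta\le1+\sum_{e\ne e'}\E[X_e^\beta;X_{e'}>1]\le1+2\eps N^2M .
\]
Therefore $\E(\lambda_1U)^\beta\le C+(\kappa_1+C\eps)M$, with $C$ independent of $\eps,M,\delta$. This is at most $M$ if we take $\eps$ small and then $M$ large.

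The Schauder--Tychonoff theorem gives a fixed point $\mu_\delta$; write $\lambda_\delta=\lambda(\mu_\delta)$. It has no atom at $\infty$. Indeed, in the pivotal case it has a finite moment, and otherwise the mass $u$ of that atom satisfies $u\le\min(\eps,N^2u^2)$. Moreover $\mu_\delta$ is carried by $[\lambda_\delta\delta,\infty)$ and dominates $\Phi_{\lambda_\delta}[\mu_\delta]$. It thus dominates the law of $\lambda_\delta\delta\cdot\lambda_\delta^nD_n$ for every $n$. This excludes $\lambda_\delta=\lambda_1$, so $\int\phi\,d\mu_\delta=\eps$.

\paragraph{Stage 2: removing the cut-off.}
Along a sequence $\delta\to0$, let $\mu_\delta\to\bm\in\mathcal K$ and $\lambda_\delta\to\lambda\le\lambda_1$. If $\lambda=0$, then $\eps\le\E\phi(\lambda'\xi\rho)$ for every $\lambda'>0$, with labels of law $\bm$. Letting $\lambda'\to0$ gives $\eps\le N^2\eps^2$, which is false. So $\lambda>0$ and $\Phi_\lambda[\bm]=\bm$. As above, $\bm$ has no atom at $\infty$. Since $\int\phi\,d\bm=\eps$, its mass at $0$ is less than $1$.

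That mass, or its complement if we have inverted lengths, is a fixed point of $\theta$. In the pivotal case it must vanish, and $\lambda\le\lambda_1$ gives $\kappa<1$.

In the non-pivotal case it remains to exclude $\bm(\{0\})=p_c$. Suppose this holds, and let $q_\delta$ be a $p_c/2$-quantile of $\mu_\delta$. Then $\lambda_\delta\delta\le q_\delta\to0$. Let $\nu$ be a subsequential limit of the laws of $X/q_\delta$, where $X\sim\mu_\delta$. It is a fixed point of the recursion $\max(\delta',\lambda\xi\rho)$ for some $\delta'\in[0,1]$, and
\[
\nu([0,1))\le p_c/2\le\nu([0,1]),\qquad \nu([0,\infty))\le\bm(\{0\})=p_c .
\]
The mass $\nu([0,\infty))$ is a fixed point of $\theta$, so it equals $p_c$. Thus $\nu$ charges $[1,\infty)$ and dominates $\Phi_\lambda[\nu]$. The pair $\bm,\nu$ contradicts Lemma~\ref{l:fronts}. \qed

\section{Stability under perturbations}\label{s:stab}

From here until \S\ref{ss:crit}, we replace $\xi$ by $\lambda\xi$, so that $\lambda=1$.

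\subsection{More notation}

Fix $R\ge1$ and let $\bar X\sim\bm$. A random variable is \emph{regular} if it lies stochastically between $\bar X/R$ and $R\bar X$. Iterates of regular variables are regular. The regular variables form a tight family in $\R_+$, and their $\beta$-th powers are uniformly integrable. Constants in Sections~\ref{s:stab} and~\ref{s:geo} may depend on $R$, but are uniform over this family.

For parameters $A\ge1$ and $p\ge1+|\beta|$, chosen in Lemma~\ref{l:key}, set
\[
f(x,y)=1-\frac{x\wedge y}{x\vee y},\qquad h(x)=1+Ax^\beta,\qquad H(x,y)=h(x)\vee h(y),
\]
\[
\Psi=f^pH,\qquad \|X,Y\|=\bigl(\E\Psi(X,Y)\bigr)^{1/p}.
\]
In the non-pivotal case the weight $H$ is constant. The function $\Psi$ is symmetric, and increases as one argument moves away from the other. Moreover,
\begin{equation}\label{e:tri}
\Psi(cx,cy)\le(1\vee c^\beta)\Psi(x,y),\qquad \Psi(x,z)\le C\bigl(\Psi(x,y)+\Psi(y,z)\bigr).
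\end{equation}
The second bound is clear if both $f(x,y)$ and $f(y,z)$ exceed $\frac12$. Otherwise we may assume $f(y,z)\le\frac12\wedge f(x,y)$, and then $f(x,z)\le2f(x,y)$ and $H(x,z)\le2^{|\beta|}H(x,y)$.

We write $[X]_s=[e^{-s}X,e^sX]$. For a random closed interval $J$, we let $\|Y,J\|=\|Y,\hat Y\|$, where $\hat Y$ is the point of $J$ nearest to $Y$. The one-sided errors are
\[
\Delta_+(X,Y)=\|X,X\vee Y\|,\qquad \Delta_-(X,Y)=\|X,X\wedge Y\|.
\]

\subsection{Contraction of sparse perturbations}

\begin{lem}[Key Lemma]\label{l:key}
One can choose $A$, $p$ and $\pi_0,\chi\in(0,1)$ such that, if $X$ is regular and $\E[H(X,Y);X\ne Y]\le\pi_0$, then
\[
\|X^{(1)},Y^{(1)}\|\le\chi\,\|X,Y\| .
\]
\end{lem}

\begin{proof}
We split $\E\Psi(X^{(1)},Y^{(1)})$ according to the number of edges on which the labels differ.

\emph{Exactly one edge.} Let this edge be $e$, and condition on its two labels, which we call $x<y$. Put $w=x^\beta\vee y^\beta$, so that $H(x,y)=1+Aw$. For an upper bound, we use the labels $X_{e'}$ on all other edges in both configurations, and drop the requirement $X_{e'}=Y_{e'}$.

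Let $L$ be the least length of a path avoiding $e$, with $L=\infty$ for a bridge. Let $S$ be the least length of a path through $e$, not counting $e$ itself. The two values of $\rho$ are
\[
\rho_x=L\wedge(S+x),\qquad \rho_y=L\wedge(S+y).
\]
If $S+x\ge L$ they coincide, and we set $\omega_e=0$. Otherwise set $z=y\wedge(L-S)$ and $\omega_e=z/(S+z)$. Then
\[
f(\rho_x,\rho_y)=\frac{z-x}{S+z}\le\omega_ef(x,y),\qquad x\le\rho_x\le\rho_y\le y/\omega_e .
\]
For either sign of $\beta$, it follows that
\begin{equation}\label{e:one}
\E\Psi(\xi\rho_x,\xi\rho_y)\le f(x,y)^p\,K_e,\qquad
K_e:=\bigl(1+Aw\,\E\xi^\beta\bigr)\,\E\,\omega_e^{\,p-|\beta|}.
\end{equation}
Unless $e$ is a shortcut, $S$ is at least the smallest of the other labels. Unless $e$ is a bridge, $L$ is at most $N$ times the largest of them.

Consider first the pivotal edges. For a bridge, $w=y^\beta$ with $\beta>0$, and $\omega_e=y/(S+y)$. For a shortcut, $w=x^\beta$ with $\beta<0$, and $\omega_e=\mathbf 1_{x<L}$. In both cases tightness gives $w_0>0$ such that $\sum_{e\text{ pivotal}}\E\omega_e\le\frac12$ whenever $w\le w_0$. This sum is always at most $b$. Choose $A$ with $b\le\frac{1-\kappa}2Aw_0$. Then for all $w$ and all $p\ge1+|\beta|$,
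\[
\sum_{e\text{ pivotal}}K_e\le\frac12+\frac{1-\kappa}2Aw+\kappa Aw\le\frac{1+\kappa}2H(x,y).
\]
If there are no pivotal edges, take $A=1$.

For a non-pivotal edge, $\omega_e\le(1-S/L)_+$. This is at most $1-1/(NK^2)$ when the other labels lie in $[1/K,K]$. By tightness, $\E\omega_e^{\,p-|\beta|}\to0$ as $p\to\infty$, uniformly in $x,y$ and $X$. Choose $p$ so large that the sum of the $K_e$ over these edges is at most $\frac{1-\kappa}8H(x,y)$.

Integrating \eqref{e:one}, the configurations with exactly one differing edge contribute at most $\bigl(\frac{1+\kappa}2+\frac{1-\kappa}8\bigr)\E\Psi(X,Y)$.

\emph{At least two edges.} Write $f_e=f(X_e,Y_e)$ and $H_e=H(X_e,Y_e)$. By monotonicity and homogeneity of $\rho$, on this event
\[
f(X^{(1)},Y^{(1)})^p\le\max_ef_e^p\le\sum_{e\ne e'}f_e^p\,\mathbf 1_{X_{e'}\ne Y_{e'}} .
\]
Since $\min_e x_e\le\rho(x)\le N\max_e x_e$, the average of $H(X^{(1)},Y^{(1)})$ over $\xi$ is at most $C\prod_eH_e$. Also $\E H_e\le\E h(X)+1$ is bounded. By independence, the contribution is at most $C\pi_0\,\E\Psi(X,Y)$. Choose $\pi_0$ with $C\pi_0\le\frac{1-\kappa}8$. The lemma follows with $\chi^p=(3+\kappa)/4$.
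\end{proof}

\subsection{General perturbations}

A small perturbation becomes sparse after a small change of scale.

\begin{prop}\label{p:stab}
There are $B,r_0>0$ with $Br_0\le1$ such that, for regular $X$, for $0<r\le r_0$ and for either sign,
\begin{equation}\label{e:stab}
\Delta_\pm(X,Y)\le r\quad\Longrightarrow\quad
\Delta_\pm\bigl(X^{(n)},e^{\mp Br}Y^{(n)}\bigr)\le\chi^nr\quad\text{for all }n .
\end{equation}
Consequently, $\|X,Y\|\le r$ implies
\begin{equation}\label{e:stab2}
\bigl\|Y^{(n)},[X^{(n)}]_{Br}\bigr\|\le C\chi^nr .
\end{equation}
\end{prop}

\begin{proof}
Let $\eta=\pi_0^{-1/p}r$, and take $r_0$ small enough that $\eta\le\frac12$. For the upper sign put $Y'=X\vee(1-\eta)Y$. It lies between $X$ and $X\vee Y$, and differs from $X$ only if $f(X,X\vee Y)>\eta$. Hence
\[
\|X,Y'\|\le r,\qquad \E[H(X,Y');X\ne Y']\le r^p/\eta^p=\pi_0 .
\]
Since $X^{(1)}\vee e^{-2\eta}Y^{(1)}\le Y'^{(1)}$, Lemma~\ref{l:key} gives $\Delta_+(X^{(1)},e^{-2\eta}Y^{(1)})\le\chi r$. Repeating with $\chi r,\chi^2r,\dots$ proves \eqref{e:stab}, with $B=2\pi_0^{-1/p}/(1-\chi)$.

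For the lower sign, use $Y'=X\wedge(1-\eta)^{-1}Y$. Finally decrease $r_0$ so that $Br_0\le1$. The two signs and the first bound in \eqref{e:tri} give \eqref{e:stab2}.
\end{proof}

\section{Studying the shortest paths}\label{s:geo}

Let $X$ be regular and let $E$ be an event on its probability space. Label the edges of $\G_n$ by i.i.d.\ copies of $(X,\mathbf 1_E)$. We also write $E$ for the set of edges on which the event occurs. For a shortest path $\gamma$ and a set $F$ of edges, let
\[
W_\gamma(F)=\frac1{X^{(n)}}\sum_{t\in\gamma\cap F}\ell_tX_t
\]
be the proportion of its length spent in $F$.

\subsection{Rare labels carry little length}

\begin{lem}\label{l:rare}
For every $\eta\in(0,1)$ there are $u_1,C>0$ such that, if $\P(E)\le u_1$, then
\[
\P\bigl(\max_\gamma W_\gamma(E)>\eta\bigr)\le C\chi^{np},\qquad
\P\bigl(\max_{\gamma,t}W_\gamma(\{t\})>\eta\bigr)\le C\chi^{np},
\]
where $\gamma$ runs over the shortest paths.
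\end{lem}

\begin{proof}
Choose $0<r\le r_0$ with $e^{Br}(1-\eta/2)\le1-\eta/4$. Let $Y=X/2$ on $E$ and $Y=X$ elsewhere. By uniform integrability, $\|X,Y\|\le r$ if $u_1$ is small. If $W_\gamma(E)>\eta$, then evaluating $Y$ along $\gamma$ gives $e^{Br}Y^{(n)}\le(1-\eta/4)X^{(n)}$. By \eqref{e:stab} and Markov's inequality, this has probability at most $(4r\chi^n/\eta)^p$.

For the second bound, take $E$ independent of $X$ with $\P(E)=u_1$. An edge realizing $\max_{\gamma,t}W_\gamma(\{t\})$ belongs to $E$ with conditional probability $u_1$. So the second probability is at most $1/u_1$ times the first.
\end{proof}

\subsection{Low labels cannot be avoided}

Fix an ordering of the paths of each $\G_n$. From now on $\gamma$ is the first shortest path and $W=W_\gamma$. A \emph{$u$-quantile} of $X$ is a number $q$ with $\P(X<q)\le u\le\P(X\le q)$.

\begin{lem}\label{l:low}
There is $u\in(0,1)$ with the following property. For each $\alpha\in(0,1)$ there are $\delta\in(0,1)$ and a sequence $\eps_n\to0$ such that, if $X$ is regular, $q$ is a $u$-quantile of $X$, and $E\subset\{X\le q\}$ has probability at least $\alpha$, then
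\[
\P(W(E)<\delta)\le\eps_n .
\]
\end{lem}

\begin{proof}
Let $2u$ be the number $u_1$ given by Lemma~\ref{l:rare} for $\eta=\frac12$. Choose $K$ so that $\P(X\notin[1/K,K])\le u\wedge\frac\alpha2$ for all regular $X$. Put
\[
F=\bigl(E\cup\{X\ge q\}\bigr)\cap\{1/K\le X\le K\}.
\]
Then $\P(F^c)\le2u$ and $\P(E\mid F)\ge\alpha/2$. Let $S=\gamma\cap F$. When $S\neq\emptyset$, set
\[
T=\frac{\sum_{t\in S\cap E}\ell_t}{\sum_{t\in S}\ell_t},\qquad
M=\frac{\max_{t\in S}\ell_t}{\sum_{t\in S}\ell_t}.
\]
The labels on $S$ lie in $[1/K,K]$, so
\[
W(E)\ge K^{-2}\,T\,W(F),\qquad M\le K^2\max_tW(\{t\})/W(F).
\]
By Lemma~\ref{l:rare}, $\P(W(F)\ge\frac12)\to1$ and $M\to0$ in probability, uniformly in $X$ and $E$. It is therefore enough to prove
\begin{equation}\label{e:harris}
\P(S\ne\emptyset,\ T<\alpha/4)\le\E\bigl[1\wedge4\alpha^{-2}M;\ S\ne\emptyset\bigr],
\end{equation}
and to take $\delta=\alpha/(8K^2)$.

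Fix a path $g$ and a nonempty set $S_0\subset g$. Condition on the cascade, on the event $g\cap F=S_0$, and on all labels outside $S_0$. The labels on $S_0$ are then i.i.d., with their law conditioned on $F$. Encode each of them by the real number $U_t=X_t+\mathbf 1_{t\notin E}$. Since $X\le q$ on $E$ and $X\ge q$ on $F\setminus E$, both $X_t$ and $\mathbf 1_{t\notin E}$ are non-decreasing functions of $U_t$.

Compute $T$ and $M$ with $S_0$ in place of $S$. The event $\{T<\alpha/4\}$ is increasing in the $U_t$. The conditional mean of $T$ is at least $\alpha/2$ and its variance is at most $M/4$. By Chebyshev's inequality, this event has probability at most $4\alpha^{-2}M$.

The event $\{\gamma=g\}$ is decreasing in the $U_t$. Indeed, lowering a label on $g$ shortens $g$ at least as much as any other path. By Harris' inequality \cite{H}, an increasing and a decreasing event of independent real variables are negatively correlated. So the same bound holds conditionally on $\gamma=g$. Integrating and summing over $g$ and $S_0$ gives \eqref{e:harris}.
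\end{proof}

\section{Convergence and uniqueness}\label{s:conv}

\subsection{Proof of Theorem~\ref{t:conv}}

\paragraph{Stage 1: confining the ratio.}
We claim that for some $s_0>0$,
\begin{equation}\label{e:trap}
\E\bigl[1+(X^{(n)})^\beta+(Y^{(n)})^\beta;\ Y^{(n)}\notin[X^{(n)}]_{s_0}\bigr]\longrightarrow0 .
\end{equation}
Use the constants for $R=1$. As $\E H(X,Y)<\infty$, dominated convergence gives $s>0$ with $\Delta_\pm(X,e^{\mp s}Y)\le r_0$ for both signs. By \eqref{e:stab}, $\Delta_\pm(X^{(n)},e^{\mp(s+1)}Y^{(n)})\to0$. This implies \eqref{e:trap} with $s_0=s+2$.

Statement \eqref{e:trap} does not involve $A$ or $p$. We now switch to the constants for $R=e^{3s_0}$, and deduce that $\|Y^{(n)},[X^{(n)}]_{s_0}\|\to0$.

\paragraph{Stage 2: shrinking the interval.}

\begin{lem}\label{l:shrink}
There are $\tau\in(0,\frac14)$, $\eps>0$ and $k\ge1$, depending on $s_0$, with the following property. Let $(X,Y)$ be any pair with $X\sim\bm$, and suppose that
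\[
0<s\le s_0,\qquad |\log c|\le2s_0,\qquad \|Y,[cX]_s\|\le\eps s .
\]
Put $s'=(1-\tau)s$. Then $\|Y^{(k)},[c'X^{(k)}]_{s'}\|\le\eps s'$ for one of the two values $c'=ce^{\pm2\tau s}$.
\end{lem}

\begin{proof}
Take $u$ from Lemma~\ref{l:low}, and $\delta,\eps_n$ corresponding to $\alpha=u/2$. Define
\[
4\tau=\delta\,\frac{1-e^{-s_0}}{s_0},\qquad \eps=\min\Bigl(\frac\tau B,\frac{r_0}{s_0}\Bigr).
\]
By concavity of $1-e^{-s}$, we have $e^s-\delta(e^s-1)\le e^{(1-4\tau)s}$ for $0<s\le s_0$.

Let $V=cX$, let $\hat Y$ be the point of $[V]_s$ nearest to $Y$, and let $Z=V\wedge\hat Y$. These three variables are regular, and $V,\hat Y\le e^sZ$. Let $q$ be a $u$-quantile of $Z$. One of the events
\[
\{Z\le q,\ Z=\hat Y\},\qquad\{Z\le q,\ Z=V\}
\]
has probability at least $u/2$.

Suppose it is the first, and evaluate $\hat Y$ along the first shortest path for $Z$ in $\G_k$. By Lemma~\ref{l:low}, outside an event $G_k$ of probability at most $\eps_k$,
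\[
\hat Y^{(k)}\le\bigl(e^s-\delta(e^s-1)\bigr)Z^{(k)}\le e^{(1-4\tau)s}V^{(k)} .
\]
In this case we take $c'=ce^{-2\tau s}$. In the second case the same inequality holds with $V$ and $\hat Y$ exchanged, and we take $c'=ce^{2\tau s}$. We always have $\hat Y^{(k)}\in[V^{(k)}]_s$. So in both cases
\[
\hat Y^{(k)}\in[c'X^{(k)}]_{(1-2\tau)s}\qquad\text{outside }G_k .
\]

Apply \eqref{e:stab2} to the pair $(\hat Y,Y)$ with $r=\eps s$. It gives $Y'\in[\hat Y^{(k)}]_{\tau s}$ with $\|Y^{(k)},Y'\|\le C\chi^k\eps s$. Let $J=[c'X^{(k)}]_{s'}$. Outside $G_k$ we have $Y'\in J$. On $G_k$, the point $Y'$ is within a factor $e^s$ of $J$, and both are within a bounded factor of $X^{(k)}$. By \eqref{e:tri},
\[
\|Y^{(k)},J\|^p\le Cs^p\Bigl(\chi^{kp}+\E\bigl[h(X^{(k)});G_k\bigr]\Bigr).
\]
Since $X^{(k)}\sim\bm$ and $\P(G_k)\le\eps_k$, the expression in parentheses tends to zero uniformly in $c$, $s$ and the pair $(X,Y)$. A large fixed $k$ gives the claim.
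\end{proof}

\paragraph{Stage 3: iteration.}
Choose $n_0$ with $\|Y^{(n_0)},[X^{(n_0)}]_{s_0}\|\le\eps s_0$, and apply Lemma~\ref{l:shrink} repeatedly, starting from $c_0=1$. We obtain $s_j=(1-\tau)^js_0$ and constants $c_j$ with $|\log(c_{j+1}/c_j)|=2\tau s_j$. These increments sum to $2s_0$, so the lemma remains applicable, and $c_j\to c$ with $|\log(c/c_j)|\le2s_j$. By \eqref{e:tri},
\[
\|cX^{(n)},Y^{(n)}\|\le Cs_j\qquad\text{for }n=n_0+jk .
\]
For large $j$, \eqref{e:stab2} and \eqref{e:tri} extend this to all $n\ge n_0+jk$, with a larger $C$. Hence $\|cX^{(n)},Y^{(n)}\|$ decays exponentially, at a rate that depends on the pair only through $s_0$.

In particular, $(X,Y/c)$ satisfies \eqref{e:trap} with $s_0=1$. Repeating Stages 2 and 3 for this pair gives a rate independent of the pair. Since $1\wedge|\log(y/x)|\le2f(x,y)$, Theorem~\ref{t:conv} follows. \qed

\subsection{Construction of the limit metric}\label{ss:metric}

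We now prove Theorem~\ref{t:main}, and all of Theorem~\ref{t:piv} except uniqueness.

By Kolmogorov's extension theorem, $\bm$ defines an invariant recursive tree process \cite{AB}. This is a family $(X_t)$ with
\begin{equation}\label{e:rtp}
X_t=\xi_t\,\rho\bigl((X_{te})_e\bigr),
\end{equation}
such that the $X_t$ with $|t|=n$ are i.i.d.\ of law $\bm$ and independent of $(\xi_s)_{|s|<n}$. Take the initial labels $Z_t\sim\mu$ independent of this process.

Apply Theorem~\ref{t:conv} to a pair of law $\bm\otimes\mu$. By Markov's inequality and the Borel--Cantelli lemma, after halving $a$,
\begin{equation}\label{e:as}
d_n^\mu(I,O)=c(\mu)X_\emptyset\bigl(1+O(e^{-an})\bigr)\qquad\text{almost surely}.
\end{equation}
The same holds in the subtree below each word. Rescale $\bm$ so that $c(\mathrm{Dirac}_1)=1$. Then $X_t$ is the limit of the distances built from the factors in the subtree of $t$. In particular it is a function of these factors.

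Define $d$ on $V_k$ by the lengths $\ell_tX_t$, $|t|=k$. These metrics are consistent by \eqref{e:rtp}, and $d$ is stationary by construction. For $n\ge k$, the restriction of $d_n^\mu$ to $V_k$ is obtained by replacing each $X_t$ by the distance of depth $n-k$ in its subtree. Applying \eqref{e:as} to these $N^k$ subtrees proves (1).

Given any stationary random metric, the law $\mu'$ of its distance from $I$ to $O$ is fixed by $\Phi_1$, and its restriction to $V_k$ has the law of $d_k^{\mu'}$. So (2) reduces to showing that $\mu'$ is a rescaling of $\bm$. For non-pivotal graphs this follows from \eqref{e:as}. For pivotal graphs it is Proposition~\ref{p:unique} below.

For (3), choose for every $t$ a shortest path of $\G$ for the labels $(X_{te})_e$. Successive substitution gives shortest paths $\gamma_n$ in $\G_n$, each refining the previous one. The map $v\mapsto d(I,v)$ sends their vertices isometrically into $[0,X_\emptyset]$. The mesh of the image of $\gamma_n$ is non-increasing, and tends to zero by Lemma~\ref{l:rare}. The inverse map therefore extends to a geodesic in the completion. For $x,y\in V_k$, apply this refinement to each edge of a shortest path from $x$ to $y$ in $\G_k$. The union of these geodesics is connected and dense. \qed

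\section{Graphs with bridges or shortcuts}\label{s:piv}

\subsection{Uniqueness without a moment assumption}

The next statement completes the proof of Theorem~\ref{t:piv}.

\begin{prop}\label{p:unique}
Under {\rm(P)}, every law $\mu'$ on $\R_+$ with $\Phi_1[\mu']=\mu'$ is a rescaling of $\bm$.
\end{prop}

\begin{proof}
Build the invariant tree process $(X'_t)$ of $\mu'$, and define $(X_t)$ as a function of its cascade, as in \S\ref{ss:metric}. The joint law of $(X,X')=(X_\emptyset,X'_\emptyset)$ is invariant under iteration. Hence an inequality between $X^{(n)}$ and $X'^{(n)}$ whose probability tends to one holds almost surely for $(X,X')$.

\emph{Bridges.} Theorem~\ref{t:conv} applies to $Y=X\wedge X'$, and gives $X'\ge cX$ for some $c>0$. Rescale so that $\operatorname{ess\,inf}X'/X=1$. Equality $X'=X$ at the root forces equality on every edge of a shortest path for $X'$. So $v=\P(X'=X)$ satisfies $v\le\theta(v)$, and $v\in\{0,1\}$.

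Suppose $v=0$. The variable $Y=X'\wedge2X$ is regular for $R=2$, and $X<Y$ almost surely. Let $q$ be its quantile in Lemma~\ref{l:low}. For some $\eta>0$, the event $\{Y\le q,\ X\le(1-\eta)Y\}$ has positive probability. That lemma gives
\[
X^{(n)}\le(1-\eta\delta)Y^{(n)}\le(1-\eta\delta)X'^{(n)}
\]
with probability tending to one. This contradicts the normalization.

\emph{Shortcuts.} Theorem~\ref{t:conv} now applies to $Y=X\vee X'$, and we can rescale so that $\operatorname{ess\,sup}X'/X=1$. Suppose $\P(X'<X)>0$.

There is $\eta\in(0,1)$ with $\P(\xi\le1-\eta)>0$. Otherwise all $\ell_t$ and all $X_t$ would be at least $1$. Every edge of a shortest path would then carry a proportion at least $1/X$ of its length, contrary to Lemma~\ref{l:rare}.

Let $K$ be a median of $X$ conditioned on $X'<X$. Then
\begin{equation}\label{e:K}
\P(X'<X\le K)>0,\qquad\P(X\ge K)>0 .
\end{equation}
With positive probability, a given shortcut $e$ has $X'_e<X_e\le K$, all other edges have $X_{e'}\ge K$, and $\xi\le1-\eta$. On this event,
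\[
X'\le\xi X'_e<\xi X_e=X\le(1-\eta)K .
\]
Thus \eqref{e:K} holds with $(1-\eta)K$ in place of $K$. By iteration, $\P(X'<X\le q)>0$ for every $q>0$. Lemma~\ref{l:low}, applied to $X$ and to $\{X\le q,\ X'\le(1-\eta')X\}$ for small $\eta'$, now gives $X'\le(1-\eta'\delta)X$ almost surely. This again contradicts the normalization.
\end{proof}

\begin{rem}
For bridges, \cite{KKT} defines $\lambda_{cr}$ as the threshold in $\lambda'$ above which the recursion $K\wedge\lambda'\xi\rho$, started from $K$, does not collapse to zero. In our normalization this threshold is $1$. For $\lambda'<1$, the iterates are at most $K\lambda'^nD_n\to0$. For $\lambda'>1$, fix a small $r$ with $e^{Br}\le\lambda'$. By \eqref{e:stab}, one step turns the bound $\Delta_-(X,Y)^p\le r^p$ into the bound $\chi^pr^p+\E[h(X);X>K]$. For large $K$ the original bound therefore persists, which prevents collapse. The case of shortcuts is symmetric. So $\lambda=\lambda_{cr}$ in Theorem~\ref{t:piv} as well.
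\end{rem}

\subsection{Proof of Theorem~\ref{t:crit}}\label{ss:crit}

We return to the original factors and no longer assume (P). We use the Hammersley--Kingman--Biggins theorem \cite{B} in the following form. For a cascade on the $j$-ary tree, with $j\ge2$ and $\E\xi^\beta<\infty$ for some $\beta>0$, almost surely
\begin{equation}\label{e:HKB}
\frac1n\log\max_{|t|=n}\ell_t\longrightarrow\inf_{\beta>0}\frac1\beta\log\bigl(j\,\E\xi^\beta\bigr).
\end{equation}

\paragraph{(1) One pivotal edge.}
Let $e$ be this edge, and let $\varsigma=\pm1$ be the admissible sign. Put $M=\varsigma\,\E\log\xi\in[-\infty,\infty)$ and $L_n=\varsigma\log D_n$. It suffices to find a real $M'>M$ with
\begin{equation}\label{e:gain}
\limsup_n\P(L_n\ge M'n)>0 .
\end{equation}
Indeed, choose $\lambda_1$ with $-M'<\varsigma\log\lambda_1<-M$. Then $\E(\lambda_1\xi)^\beta<1$ for admissible $\beta$ close to $0$, and $(\lambda_1^nD_n)^\beta$ is not bounded in probability.

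If $M=-\infty$, Lemma~\ref{l:crude}, which does not use (P), gives \eqref{e:gain}. Let $M$ be finite. We have $L_n\ge\varsigma\log\ell_{e^n}$. Also $\E D_n^{\beta_0}\le C^n$, because $\min_t\ell_t\le D_n\le N^n\max_t\ell_t$. So $L_n$ is integrable and the variables $(L_n/n)_+$ are uniformly integrable. Hence \eqref{e:gain} follows once we find $k\ge1$ and $\eta>0$ such that
\begin{equation}\label{e:mean}
\E L_{n+k}\ge\E L_n+kM+\eta\qquad\text{for all }n .
\end{equation}

If $e$ is a bridge, then $\rho(x)\ge x_e$, and $\rho(x)\ge2x_e$ when $x_e$ is a smallest label. For i.i.d.\ labels this has probability at least $1/N$. So \eqref{e:mean} holds with $k=1$.

Let $e$ be a shortcut. For $e'\in\mathcal E$, let $U_{e'}$ be the product of $\xi_{e'}\xi_{e'e}\cdots\xi_{e'e^{k-2}}$ and the distance of depth $n$ in the subtree of $e'e^{k-1}$. These variables are i.i.d., and
\[
D_{n+k}\le\xi_\emptyset\,\rho(U)\le\xi_\emptyset U_e,\qquad
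\E\log(\xi_\emptyset U_e)=k\,\E\log\xi+\E\log D_n .
\]
The concentration function of a non-degenerate random walk tends to zero. So for a large $k$, independent of $n$, the law of $\log U_e$ gives mass at most $\frac14$ to every interval of length $\log(2N)$. Let $y$ be a median of $U_e$. With probability at least $2^{-N-1}$, we have $U_e>2Ny$ and $U_{e'}\le y$ for all $e'\ne e$. On this event $\rho(U)\le U_e/2$. This proves \eqref{e:mean}.

\paragraph{(2) Necessity for bridges.}
Sufficiency is Theorem~\ref{t:piv}. For necessity, by (1) we may assume $b\ge2$. If $m=\mathrm{Dirac}_x$, then $D_n\ge(2x)^n$, and (P) holds with $\lambda_1=2/(3x)$ and $\beta$ large.

Otherwise, suppose $\lambda^nD_n=X+O(e^{-an})$ almost surely, with $X\in\R_+$. The corresponding limit $X_t$ exists in each subtree, and $X=\lambda\xi_\emptyset\rho((X_e)_e)$ is not constant. So there is $\eta>0$ with $\P(|X-x|>\eta)\ge\eta$ for all real $x$.

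Let $t_n$ be a longest edge among the $b^n$ words of length $n$ made of bridges. Every path of $\G_n$ contains it. Therefore
\[
X-\lambda^nD_n=\lambda^n\ell_{t_n}X_{t_n}+Q_n,
\]
where $X_{t_n}$ has the law of $X$ and is independent of $(\ell_{t_n},Q_n)$. It follows that
\[
\eta\,\P\bigl(\lambda^n\ell_{t_n}\ge e^{-an/2}\bigr)\le\P\bigl(|X-\lambda^nD_n|>\eta e^{-an/2}\bigr)\longrightarrow0 .
\]
By \eqref{e:HKB} with $j=b$, we have $b\,\E(\lambda\xi)^\beta<1$ for some $\beta>0$. Any $\lambda_1$ slightly larger than $\lambda$ then satisfies (P).

\paragraph{(3) A phase transition.}
Here $N=5$ and $b=3$. Put
\[
\beta=\frac{\sqrt{2\log3}}{\sigma},\qquad \lambda_0=e^{-\sigma\sqrt{2\log3}},
\qquad\text{so that}\quad 3\,\E(\lambda_0\xi)^\beta=1 .
\]
We have $D_n\ge4^n\min_t\ell_t$. By \eqref{e:HKB} for $1/\xi$, it follows that $\liminf\frac1n\log D_n\ge\log4-\sigma\sqrt{2\log5}$. For $\sigma\le0.4$ this exceeds $-\log\lambda_0$, and (P) holds with $\lambda_1$ slightly smaller than $\lambda_0$.

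Now let $\sigma\ge3$, so that $\beta<\frac12$. By concavity,
\[
(x+y)^\beta\le x^\beta+y^\beta-(2-2^\beta)(x\wedge y)^\beta .
\]
Apply this twice to $x_1+x_2+x_3$, and use subadditivity for the last term of $\rho$. For i.i.d.\ labels we obtain
\[
\E\rho^\beta\le3\,\E X_1^\beta-c\,\E(X_1\wedge X_2)^\beta,\qquad c=3-2^{1+\beta}>0 .
\]
Let $Y_n=\lambda_0^nD_n$, and let $Y_n'$ be an independent copy. Then
\[
\E Y_{n+1}^\beta\le\E Y_n^\beta-\tfrac c3\,\E(Y_n\wedge Y_n')^\beta .
\]
The last terms are thus summable, so $\P(Y_n>x)^2\to0$ for each $x>0$. Hence $\lambda^nD_n\to0$ in probability for $\lambda\le\lambda_0$. For $\lambda>\lambda_0$, the bound $D_n\ge\ell_{t_n}$ and \eqref{e:HKB} with $j=3$ give $\lambda^nD_n\to\infty$. \qed

\section{A short summary}

In the table, ``convergence'' means almost sure exponential convergence of $\lambda^nd_n$. Wherever we prove it, the $\lambda$-stationary metric is also unique up to scale, determined by the cascade, and has a connected completion.

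\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Graph & Assumption on $m$ & Convergence\\
\hline
non-pivotal & none & always\\
one bridge & a moment of positive order & always\\
several bridges & a moment of positive order & if and only if (P) holds\\
one shortcut & not Dirac, a moment of negative order & always\\
several shortcuts & a moment of negative order & if (P) holds\\
\hline
\end{tabular}
\end{center}

\end{document}
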